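\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A focal subgroup theorem for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and put $m=|G:P|$. It is known that $P\cap w(G)$ is generated by $m$th powers of $w$-values if $w$ is an outer commutator word. We prove that for every word $w$, and all primes $p$ outside a finite set depending only on $w$, the subgroup $P\cap w(G)$ is generated by $m$th powers of $w$-values together with values of $[w,y]$. Neither the values of $[w,y]$, nor the power, nor the restriction on $p$ can be dropped. We also show that the $m$th powers suffice for large classes of words, and we give a criterion for this when $w$ is not a law in all metabelian groups.
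\end{abstract}

\maketitle

Let $G$ be a finite group, $P$ a Sylow $p$-subgroup of $G$, and $m=|G:P|$. Given a word $w$, denote by $G_w$ the set of its values in $G$, and put $w(G)=\langle G_w\rangle$. By Higman's Focal Subgroup Theorem \cite{higman}, the commutators lying in $P$ generate $P\cap G'$. Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} proved that
\begin{equation}\label{focal}
P\cap w(G)=\langle P\cap G_{w^m}\rangle
\end{equation}
for every \emph{outer commutator word} $w$, that is, for every iterated commutator in which no variable is repeated. For these words the exponent $m$ is unnecessary if $G$ is soluble, by a result of Detomi, Morigi and Shumyatsky \cite{DMS}. On the other hand, Detomi, Lucchini and Morigi \cite{DLM} have recently shown that it is needed for the word $[[x_1,x_2],[x_3,x_4]]$ at every Fermat prime $p\ge 17$.

All these results concern outer commutator words, and so the following question remains.

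\begin{question}
What becomes of \eqref{focal} when $w$ is an arbitrary word?
\end{question}

The equality itself does not survive: there are commutator words for which it fails at every prime $p>5$. Our main result shows that one further family of generators repairs it. These are the commutators $[b,g]=b^{-1}b^g$ with $b\in G_w$ and $g\in G$, that is, the values of $[w,y]$, where $y$ is a new variable. No powers of them are taken.

\begin{thmA}
For every word $w$ there is an integer $p_0(w)$ with the following property. Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and put $m=|G:P|$. If $p>p_0(w)$, or if $G$ is $p$-soluble, then
\[
P\cap w(G)=\langle P\cap G_{w^m},\ P\cap G_{[w,y]}\rangle .
\]
\end{thmA}

The statement is best possible in three respects. There is a word for which the set $P\cap G_{[w,y]}$ is needed at every prime $p>5$. There is a word for which the exponent $m$ is needed at every odd prime. Finally, every prime is exceptional for some word. The examples are given in Section \ref{examples}.

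For many words the second family is redundant. Let us say that $w$ is \emph{focal at $p$} if \eqref{focal} holds in all finite groups. Words are \emph{disjoint} if no two of them share a variable, and a \emph{non-commutator word} is one in which some variable has non-zero exponent sum. We write $[u,{}_n v]=[u,v,\ldots,v]$, with $n$ copies of $v$.

\begin{thmB}
\begin{enumerate}
\item[(i)] Let $w=\theta(u_1,\ldots,u_r)$, where $\theta$ is an outer commutator word and $u_1,\ldots,u_r$ are disjoint non-trivial words, at least one of which is a non-commutator word. Then $w$ is focal at all but finitely many primes.
\item[(ii)] If $u$ and $v$ are disjoint outer commutator words and $n\ge 1$, then $[u,{}_n v]$ is focal at every prime.
\end{enumerate}
\end{thmB}

The case $n=1$ of (ii) is the theorem of \cite{AFS}. In (i), neither the non-commutator entry nor the exceptional primes can be dispensed with. Outside the second derived subgroup $F''$ of the free group $F$, we can say exactly which words are focal at large primes.

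\begin{thmC}
Let $w\notin F''$. Suppose that $w(\Gamma)$ is finite whenever $\Gamma$ is a finitely generated abelian-by-finite group in which all $w$-values have finite order. Then $w$ is focal at all but finitely many primes. If $w$ does not have this property, then it is focal at only finitely many primes.
\end{thmC}

We do not have a criterion of this kind for words in $F''$, nor an explicit value of $p_0(w)$. However, the exceptional primes disappear if longer products are allowed.

\begin{thmD}
For every word $w$ there is an integer $k$ such that, for all finite groups $G$ and all primes $p$, the subgroup $P\cap w(G)$ is generated by $P\cap G_{w^m}$ and by the elements of $P$ which are products of at most $k$ elements of $G_w\cup G_w^{-1}$.
\end{thmD}

As in \cite{AFS}, the proofs reduce to chief factors and depend on the classification of finite simple groups. In \cite{AFS} the simple groups are handled by the solution of Ore's conjecture \cite{LOST}, which is of no help for an arbitrary word. We show instead that, for large $p$, a Sylow subgroup of a simple group is generated by $p$-parts of $w$-values and by cyclic subgroups on which a $w$-value induces an automorphism of large order. The main outside tool here is the Chebotarev theorem for word maps of Larsen, Shalev and Tiep \cite{LST}. We then have to lift commutators through normal $p'$-subgroups without changing their order. The example in \cite{DLM} shows that such lifts can fail to exist, and it is the large order of the automorphism that saves us. The idea of reducing a lifting problem to a quadratic equation on a chief factor is taken from Nikolov and Segal \cite{NS1}.

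\section{Preliminaries}

All actions are on the right, and $w$ is a non-trivial word in $d$ variables. We begin by recalling Lemma 1.1 of \cite{AFS}.

\begin{lem}\label{AFSlemma}
Let $X$ be a normal set of $p$-elements of a finite group $G$, and let $P$ be a Sylow $p$-subgroup. Then $\overline X\cap\overline P=\overline{X\cap P}$ in every quotient $\overline G$ of $G$.
\end{lem}

All four theorems will be proved by the same induction. Fix a prime $p$ and a word $v$, possibly trivial, such that $v(G)\le w(G)$ for all groups $G$. Let $X(G)$ consist of the $p$-parts of the elements of $G_w$ and of the $p$-elements of $G_v$. Since $b^m$ generates the same subgroup as the $p$-part of $b$, we have
\[
\langle P\cap X(G)\rangle=\langle P\cap G_{w^m},\ P\cap G_v\rangle .
\]
Observe that $X(H)\subseteq X(G)$ for $H\le G$, and that $X(G)$ maps onto $X(G/N)$ if $N$ is a normal $p$-subgroup. We consider two conditions, each required of all finite groups $G$.

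\begin{enumerate}
\item[(a)] If $N$ is a minimal normal subgroup of $G$ which is a $p$-group, and $[N,w(G)]\ne1$, then there are $x\in X(G)\cap C_G(N)$ and $1\ne n\in N$ with $xn\in X(G)$.
\item[(b)] If $M/K$ is a non-abelian chief factor of $G$, where $M\le w(G)$ and $K$ is a $p'$-group, and $L/K$ is a simple direct factor of $M/K$, then the Sylow $p$-subgroups of $L$ are generated by elements of $X(G)$.
\end{enumerate}

The conclusion of (a) holds, with $x=1$, as soon as $N$ contains a non-trivial element of $X(G)$.

\begin{lem}\label{reduction}
If \textup{(a)} and \textup{(b)} hold, then $P\cap w(G)=\langle P\cap X(G)\rangle$ for all finite groups $G$. For $p$-soluble groups, \textup{(a)} alone suffices.
\end{lem}

\begin{proof}
We use induction on $|G|$. Put $W=w(G)$, $P_0=P\cap W$ and $Q=\langle P\cap X(G)\rangle$. If $W'$ is a $p'$-group, then $P_0$ maps isomorphically onto the Sylow $p$-subgroup of $W/W'$. This is generated by the images of the $p$-parts of $w$-values, and each of these $p$-parts has a $W$-conjugate in $P_0$. So $P_0=Q$.

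Otherwise, put $K=O_{p'}(W')$ and choose a chief factor $M/K$ of $G$ with $M\le W'$. Then $P_1=P\cap M$ is non-trivial. The subgroup $H=N_G(P_1)$ contains $P$, and $G=HM$ by the Frattini argument.

Suppose first that $H\ne G$, so that $P\cap w(H)\le Q$ by induction. If $M/K$ is a $p$-group, then $G=HK$. Hence $W=w(H)K$ and $P_0=P\cap w(H)$. If $M/K$ is non-abelian, then $G$ is not $p$-soluble and $P_1\le Q$ by (b). Since $W=w(H)M$, we get $P_0=(P\cap w(H))P_1\le Q$.

Suppose now that $H=G$, and let $N\le P_1$ be a minimal normal subgroup of $G$. Induction in $G/N$ gives $P_0=QN$. If $[N,W]=1$, then
\[
N\le P_0\cap W'\cap Z(W)\le P_0'
\]
by transfer \cite[IV.2.2]{huppert}, and so $P_0=Q$. If not, take $x$ and $n$ as in (a). For each $g\in G$ there is $c\in C_G(N)$ with $x^{gc}\in P$. Both $x^{gc}$ and $(xn)^{gc}=x^{gc}n^g$ lie in $P\cap X(G)$, so $n^g\in Q$. Thus $N\le Q$.
\end{proof}

\begin{rmk}\label{remark}
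If $v$ is trivial and the Sylow $p$-subgroups of all non-abelian finite simple groups are generated by $p$-parts of $w$-values, then (b) holds. Indeed, $w$-values lift from $L/K$ to $L$, and Lemma \ref{AFSlemma} applies.
\end{rmk}

The next lemma is what allows us to avoid powers of the values of $[w,y]$.

\begin{lem}\label{lifting}
Let $K$ be a nilpotent normal $p'$-subgroup of a finite group $H$, and put $\overline H=H/K$. Let $\bar z$ be a $p$-element of $\overline H$. Let $a\in H$ be a $p'$-element such that $\bar a$ normalizes $\langle\bar z\rangle$ and induces on it an automorphism of order $t\ge7$. Then there is $g\in H$ such that $[a,g]$ is a $p$-element with image $\bar z$.
\end{lem}

\begin{proof}
Let $H$ be a counterexample of least order, and let $z$ be a $p$-element over $\bar z$. By minimality,
\begin{equation}\label{minimal}
H=\langle a,h\rangle\quad\text{for every $h\in H$ over $\bar z$.}
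\end{equation}
Let $D$ be the normal closure of $z$, so that $H=D\langle a\rangle$. A non-trivial $p'$-automorphism of a cyclic $p$-group is fixed-point-free. So if $[K,D]=1$, then $\langle z\rangle$ is normal and $z=[a,z^j]$ for some $j$, a contradiction.

Choose a normal subgroup $L\le K$ of $H$ which is minimal subject to $[L,D]\ne1$. Then $L$ is an $r$-group for some prime $r$, and $L=[L,D]\le D$ by coprime action. Hence $Z=C_L(D)$ is central in $L$, and $M=L/Z$ is a chief factor of $H$. As $K$ is nilpotent, $M$ is an irreducible $\F_r\overline H$-module, and $C_M(z)=0$. Over an algebraic closure, $a$ permutes the eigenspaces of $z$ in orbits of length $t$. Therefore, if $E$ is the field $\operatorname{End}_H(M)$, we have
\begin{equation}\label{small}
|C_M(a)|\le |M|^{1/t},\qquad |E|\le |M|^{1/t}.
\end{equation}

We claim that $Z$ is central in $H$. Otherwise the lemma holds in $H/[Z,H]$. After replacing $z$ by another $p$-element over $\bar z$, we then find a conjugate $b$ of $a$ with $a^{-1}b=zu$ and $u\in[Z,H]$. Since $H=D\langle b\rangle$, we have $u^{-1}=[b,x]$ for some $x\in Z$. Thus $a^{-1}b^x=z$, a contradiction.

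We write $M$ and $Z$ additively. Commutation in $L$ gives an $H$-invariant bilinear map $\omega\colon M\times M\to Z$.

\vspace{3pt}
\noindent
(i) We have $|Z|\le|M|^{2/t}$.
\vspace{3pt}

Composition with $\omega$ embeds the dual of $L'$ in $\operatorname{Hom}_H(M,M^*)$, so $|L'|\le|E|$. The group $A=L/L'$ is generated by the conjugates of $[A,z]\cong M$, so it is elementary abelian and $A^*$ has no non-zero $H$-fixed points. The sequence $0\to M^*\to A^*\to(Z/L')^*\to0$ now embeds $(Z/L')^*$ in $H^1(H,M^*)$.

Let $c\colon H\to M^*$ be a cocycle with $c(a)=0$. Its restriction to $K$ is an $H$-equivariant homomorphism, hence is zero or surjective. If it were surjective, the zeros of $c$ would form a proper subgroup containing $a$ and mapping onto $\overline H$, contrary to \eqref{minimal}. So $c$ is inflated from $\overline H$. But $H^1(\overline H,M^*)=0$, because the normal $r'$-subgroup $\langle\bar z\rangle$ has no non-zero fixed points on $M^*$. Thus $H^1(H,M^*)$ embeds in $H^1(\langle a\rangle,M^*)$, which has order at most $|C_M(a)|$. Now (i) follows from \eqref{small}.

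\vspace{3pt}
\noindent
(ii) The quadratic equation.
\vspace{3pt}

Since the lemma holds in $H/L$, we may assume that $a^{-1}b\in zL$ for a conjugate $b$ of $a$. As $1-z$ is invertible on $M$, every element of $zL$ has the form $z^y\zeta$ with $y\in L$ and $\zeta\in Z$. Conjugating $z$, we may assume that $a^{-1}b=zl$ with $l\in Z$. For $x\in L$ write
\[
a^{-1}b^x=z^yf(x),\qquad y\in L,\quad f(x)\in Z.
\]
This defines a map $f\colon M\to Z$, and we obtain a contradiction if $f$ has a zero.

Put $f_0(x)=f(x)-l$, so that $[b,x]=[z,y]f_0(x)$. In $M$ this gives $x(1-b)=y(1-z)$. Applying the identity $[g,xx']=[g,x'][g,x]^{x'}$ to both commutators, we get
\[
f_0(x+x')-f_0(x)-f_0(x')=\omega\bigl(x(1-b),\,x'-y'\bigr).
\]
Since $b$ acts on $M$ as $az$, we have $x'-y'=x'(a-1)z(1-z)^{-1}$.

For a character $\lambda$ of $Z$, let $S_\lambda$ be the average of $\lambda(f(x))$ over $x\in M$. If $\lambda$ is non-trivial on $L'$, then $\lambda\circ\omega$ is non-degenerate. Hence the radical of the pairing $\lambda(\omega(x(1-b),x'-y'))$ has order at most $|C_M(a)|\,|C_M(b)|$. Expanding $|S_\lambda|^2$ and using \eqref{small}, we obtain $|S_\lambda|\le|M|^{1/t-1/2}$.

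If $\lambda\ne1$ is trivial on $L'$, then $\lambda\circ f_0$ is a character of $M$. Suppose that it is trivial. Then in the abelian group $B=L/\ker\lambda$ we have $[B,b]\le[B,z]<B$. As $H=\langle b,z\rangle Z$, this contradicts $L=[L,H]$. So $S_\lambda=0$ in this case.

By (i), the proportion of zeros of $f$ is
\[
\frac1{|Z|}\sum_\lambda S_\lambda\ \ge\ \frac1{|Z|}\bigl(1-|M|^{3/t-1/2}\bigr)>0 .
\]
This is the desired contradiction.
\end{proof}

\section{Word values in simple groups}

We first treat groups of Lie type of bounded rank.

\begin{lem}\label{tori}
Given $w$ and $n$, there is $\delta>0$ with the following property. Let $\bG$ be a simply connected simple algebraic group of rank at most $n$, let $\tau$ be a Steinberg endomorphism, and suppose that $S=\bG^\tau$ has order greater than $1/\delta$. Then $|T\cap S_w|\ge\delta|T|$ for every maximal torus $T$ of $S$.
\end{lem}

\begin{proof}
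Except for the Suzuki and Ree groups, this is \cite[Corollary 5.3.3]{LST}. In the remaining cases $\bG$ is one of three groups, defined over $\F_r$ with $r\in\{2,3\}$. We have $\tau=\sigma\Fr^k$, where $\Fr$ is the Frobenius map over $\F_r$ and $\sigma^2=\Fr$. Let $\bT$ be a $\sigma$-stable split maximal torus, with Weyl group $\bW$, and put
\[
Y=\{(g,h\bT)\in\bG^d\times\bG/\bT \mid h^{-1}w(g)h\text{ is a regular element of }\bT\}.
\]
Non-trivial word maps on $\bG$ are dominant \cite{borel}, so $Y$ is a Galois cover, with group $\bW$, of a dense open subset of $\bG^d$.

Let $\bW_0$ be the stabilizer of a component of $Y$, and let $\F_q$ be a large field over which this component is defined. A regular semisimple $w$-value in $\bG(\F_q)$ lies in a torus whose type is a conjugacy class of $\bW$ meeting $\bW_0$. By the case already known, all types occur. Hence $\bW_0=\bW$, and $Y$ is irreducible.

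Let $T$ have type $\nu\in\bW$, and define $\phi(g,h\bT)=(\sigma(g),\sigma(h)\nu^{-1}\bT)$. We use the twisted Lang--Weil estimate \cite{hrushovski,SV} in the following form: if $\phi$ is a bijective endomorphism of a geometrically irreducible variety $Y$ over $\F_r$, then there is $c>0$ such that $\phi\Fr^k$ has at least $c\,r^{k\dim Y}$ fixed points for all large $k$. At a fixed point, $g\in S^d$ and $w(g)$ lies in an $S$-conjugate of $T$. So this happens for at least $c_1|S|^d$ tuples $g$, where $c_1>0$ does not depend on $k$.

By the proof of \cite[Proposition 7]{larsen}, we can discard $o(|S|^d)$ tuples so that each element of $S$ is the value of $w$ at no more than $c_2|S|^{d-1}$ of the others. Hence at least $c_3|S|$ values lie in conjugates of $T$, with $c_3>0$. An element of $T$ has at most $|S:T|$ conjugates, and the result follows.
\end{proof}

For the alternating groups we need the following fact. The use of projective lines to produce values with few cycles goes back to Larsen \cite{larsen}. We join the cycles together by altering one generator.

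\begin{lem}\label{cycles}
For all sufficiently large primes $n$, every $n$-cycle is a $w$-value in $A_n$.
\end{lem}

\begin{proof}
The word $w(x_1^2,\ldots,x_d^2)$ is conjugate to a power of a cyclically reduced word $v$ which is not a proper power. It suffices to find, for every large odd $n$, an action of the free group $F$ of rank $d$ on $n$ points in which $v$ is an $n$-cycle.

Let $x$ be a variable which occurs in $v$, say $\ell$ times, counting both $x$ and $x^{-1}$. Replacing $x$ by $x\sigma$ turns $v$ into $v(\sigma^{\pm1})^{s_1}\cdots(\sigma^{\pm1})^{s_\ell}$, where the $s_i$ are terminal segments of $v$. By the choice of $v$, the words $v_i=s_ivs_i^{-1}$ are distinct cyclic shifts of $v$, and no two of them commute.

Given a finite $F$-set, we shall build a graph whose vertices are the cycles of $v$, including those of length one. The \emph{pattern} of a point $y$ is the $\ell$-tuple of cycles containing $ys_1,\ldots,ys_\ell$. A \emph{move} consists in choosing two points $y,y'$ and adding the $\ell$ edges that join corresponding entries of their patterns. Suppose that a sequence of moves produces a spanning tree, and let $\sigma$ be the product of the transpositions $(y\ y')$. Replacing $x$ by $x\sigma$ multiplies $v$ by one transposition for each edge. Each of these merges two cycles, so the new value of $v$ is a single cycle.

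\vspace{3pt}
\noindent
(i) There is a finite $F$-set $Y$ on which $v$ has two fixed points and $h\ge4\ell$ other cycles, which we call \emph{long}, such that every $\ell$-tuple of long cycles is a pattern.
\vspace{3pt}

Put $e=4\ell$, and work over the algebraic closure of a finite field of characteristic prime to $e$. By \cite{borel}, the conditions $\tr[v_i,v_j]\ne2$, for $i\ne j$, define a dense open subset $U$ of $\SL_2^d$, on which $\tr v$ is not constant. So there is an irreducible curve of pairs $(g,\xi)$ with $g\in U$ and $\tr v(g)=\xi^e+\xi^{-e}$, on which $\xi$ is not constant.

Let $\F_q$ be a large field of definition of the curve, with $e\mid q-1$. The rational points of the curve give at least $cq$ values of $\xi$, where $c>0$ is independent of $q$. Only $o(q)$ elements of $\F_q^*$ generate a subgroup of index greater than $q^{1/(3\ell)}$. Choose a rational point where $\xi$ is not one of these, and let $F$ act through $g$ on $Y=\mathbb P^1(\F_q)$. In a suitable coordinate $v$ is multiplication by $\xi^{2e}$. Its long cycles are the cosets of a subgroup of $\F_q^*$ of index $h$, with $e\le h\le 2eq^{1/(3\ell)}$.

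The zero and the pole of the M\"obius function $y\mapsto ys_i$ are the fixed points of $v_i$. These $2\ell$ points are distinct, because $g\in U$. Therefore Weil's bound \cite[Theorem 5.41]{LN} gives $\sum_y\prod_i\chi_i(ys_i)=O(\sqrt q)$ whenever $\chi_1,\ldots,\chi_\ell$ are multiplicative characters, not all trivial. Each $\ell$-tuple of long cycles is thus the pattern of $q/h^\ell+O(\sqrt q)$ points, and this is positive for large $q$.

\vspace{3pt}
\noindent
(ii) For large odd $n$ there is an $F$-set of size $n$ which is a disjoint union of copies $Y_1,\ldots,Y_k$ of $Y$ and a set $Z$, such that $v$ has fewer than $k$ cycles on $Z$, and the total number of cycles is $1$ modulo $\ell$.
\vspace{3pt}

Choose a prime $r\equiv-1\pmod\ell$. Since $F$ is residually a finite $r$-group, it has a finite $r$-quotient $R$ in which $v$ has order $r$. In the regular action of $R$, the number of points minus the number of cycles is $(r-1)|R|/r\equiv\pm2\pmod\ell$. Choose $0\le i<\ell$ with $i(r-1)|R|/r\equiv n-1\pmod \ell$. Take $i$ copies of $R$, and $k$ copies of $Y$, where $k$ is the largest multiple of $\ell$ for which there is room. Fill up with points fixed by $F$. Then $|Z|$ is bounded while $k$ grows with $n$, and (ii) follows.

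\vspace{3pt}
\noindent
(iii) The spanning tree.
\vspace{3pt}

In each $Y_j$, and for each of its two fixed points, choose $y$ so that $ys_1$ is that point. Join the pattern of $y$ to a pattern of $\ell$ distinct long cycles of $Y_j$ that have not been used and do not occur in the pattern of $y$. This is possible since $h\ge4\ell$. We now have a forest in which each $Y_j$ consists of at least $2\ell$ components, all containing long cycles.

For $j=1,\ldots,k$ in turn, we proceed as follows. As long as $Y_j$ has long cycles $C_0,\ldots,C_\ell$ in different components, join $(C_0,\ldots,C_0)$ to $(C_1,\ldots,C_\ell)$. Eventually at most $\ell$ components meet $Y_j$. If $j<k$, choose $2\ell$ long cycles of $Y_{j+1}$ in different components. Join the first $\ell$ of them to a pattern of $Y_j$ that meets every component meeting $Y_j$. Join the other $\ell$ to a pattern of $Z$ containing the $j$th cycle of $Z$, if there is such a cycle.

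No circuit is ever created. At the end all components meet $Y_k$, so there are at most $\ell$ of them. Each move lowers the number of components by $\ell$, and so by (ii) there is exactly one.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{simple}
Let $\mathcal U$ be a finite set of non-trivial words containing $w$, and let $t_0$ be an integer. If $p$ is sufficiently large in terms of $\mathcal U$ and $t_0$, then a Sylow $p$-subgroup $P$ of any non-abelian finite simple group $S$ is generated by elements $z$ of the following two kinds.
\begin{enumerate}
\item[(I)] The element $z$ is the $p$-part of a $w$-value.
\item[(II)] For every $u\in\mathcal U$, some $u$-value of $p'$-order normalizes $\langle z\rangle$ and induces on it an automorphism of order at least $t_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Both properties pass to overgroups, and to quotients in which $z$ is non-trivial. We may assume that $p$ divides $|S|$, and then $S$ is not sporadic.

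\vspace{3pt}
\noindent
(i) $S$ is alternating.
\vspace{3pt}

Here $P$ is an iterated wreath product, or a direct product of such, and is generated by elements of order $p$. These are products of disjoint $p$-cycles, and so are $w$-values by Lemma \ref{cycles}.

\vspace{3pt}
\noindent
(ii) $S$ is of Lie type in characteristic $p$.
\vspace{3pt}

The group $P$ is generated by Sylow subgroups of rank one subgroups, which are quotients of groups $\SL_2(q)$ or $\mathrm{SU}_3(q)$. These Sylow subgroups are generated by their regular unipotent elements. Such an element is conjugate, under $\mathrm{GL}_2(q)$ or $\mathrm{GU}_3(q)$, to an element of $\SL_2(p)$ or of $\Omega_3(p)\cong\mathrm{PSL}_2(p)$. By Lemma \ref{tori}, each $u\in\mathcal U$ has a value $\operatorname{diag}(s,s^{-1})$ in $\SL_2(p)$ with $s^2$ of order at least $t_0$. So our generators satisfy (II).

\vspace{3pt}
\noindent
(iii) $S$ is of Lie type in another characteristic, and of bounded rank.
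\vspace{3pt}

We work in the simply connected group. As $p$ is large, $P$ lies in a maximal torus $T$ \cite[Theorem 4.10.2]{GLS}. By Lemma \ref{tori}, the $w$-values in $T$ generate a subgroup of index at most $1/\delta<p$. So their $p$-parts generate $P$. This argument applies for any bound on the rank fixed in advance, and in particular it covers the exceptional groups.

\vspace{3pt}
\noindent
(iv) $S$ is classical of rank greater than $8$ over $\F_q$, and $p\nmid q$.
\vspace{3pt}

We work in the quasisimple matrix group, with natural module $V$, and we write $\SL^+=\SL$ and $\SL^-=\mathrm{SU}$. By \cite{weir}, there is a decomposition $V=V_0\oplus V_1\oplus\cdots\oplus V_k$ such that a Sylow $p$-subgroup of the full isometry group is $C^k\rtimes R$. Here $C$ is a cyclic Sylow subgroup of the isometry group of $V_1$, and $R$ is a Sylow subgroup of an alternating group permuting $V_1,\ldots,V_k$. By (i), $R$ is generated by $w$-values.

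We claim that $P\cap C^k$ is generated by cyclic groups, each of which is a Sylow subgroup of a quotient of either $\SL_2(Q)$ or $\SL_t^\epsilon(Q)$. Here $Q$ is a power of $q$, $t$ is an odd prime, and $\epsilon Q$ has order $t$ modulo $p$.

In $\SL^\epsilon(V)$, the dimension of $V_1$ is the order $e$ of $\epsilon q$ modulo $p$. If $e=1$, then $P\cap C^k$ is generated by Sylow subgroups of the groups $\SL^\epsilon(V_i\oplus V_j)\cong\SL_2(q)$. If $e$ is even, then $C$ lies in $\SL_2(q^{e/2})\le\mathrm{Sp}_e(q)\le \SL_e^\epsilon(q)$. If $e$ is odd and has a prime divisor $t$, then $C$ lies in $\SL_t^\epsilon(q^{e/t})$.

In the symplectic and orthogonal cases $\dim V_1=2f$, where $f$ is least such that $q^f\equiv\epsilon\pmod p$ for a sign $\epsilon$. In the symplectic case $C$ lies in $\SL_2(q^f)$. In the orthogonal case, $C$ lies in $\Omega_3(q)\cong\mathrm{PSL}_2(q)$ if $f=1$, and in $\Omega_4^-(q^{f/2})\cong\mathrm{PSL}_2(q^f)$ if $f$ is even. If $f>1$ is odd, it lies in $\SL_f^\epsilon(q)$, and we are in the previous case. This proves the claim.

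Choose $t_1\ge t_0$ such that Lemma \ref{cycles} holds for all words in $\mathcal U$ and all primes $n\ge t_1$. The argument of (iii) deals with $\SL_2(Q)$, and with $\SL_t^\epsilon(Q)$ for $t<t_1$. So let $t\ge t_1$.

Put $Q_1=Q$ if $\epsilon=+$ and $Q_1=Q^2$ if $\epsilon=-$. Identify the natural module with $\F_{Q_1^t}$, equipped in the unitary case with the form $\operatorname{Tr}_{\F_{Q_1^t}/\F_{Q_1}}(xy^{Q^t})$. The Sylow subgroup $\langle z\rangle$ acts by field multiplications. The map $a\colon x\mapsto x^{Q_1}$ is an isometry of order $t\ne p$, and it induces an automorphism of order $t$ on $\langle z\rangle$. By the normal basis theorem, $a$ is similar to the permutation matrix of a $t$-cycle. Similar elements of $\mathrm{GU}_t(Q)$ are conjugate in $\mathrm{GU}_t(Q)$ \cite{wall}. So for both signs $a$ is conjugate to this matrix in the full isometry group. By Lemma \ref{cycles}, $a$ is a $u$-value in $\SL_t^\epsilon(Q)$ for every $u\in\mathcal U$. Thus $z$ satisfies (II).
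\end{proof}

\section{The proof of Theorem A}

It only remains to put the previous results together.

\begin{proof}[Proof of Theorem A]
We apply Lemma \ref{reduction} with $v=[w,y]$. If $w(G)$ does not centralize the normal $p$-subgroup $N$, then $[b,n]\ne1$ for some $b\in G_w$ and $n\in N$. This commutator lies in $N\cap X(G)$. So (a) holds, and the theorem follows for $p$-soluble groups.

Now let $p$ be so large that Theorem \ref{simple} holds with $\mathcal U=\{w\}$ and $t_0=7$. Let $L$ and $K$ be as in (b), and choose $H\le L$ minimal subject to $HK=L$. Then $H\cap K$ lies in the Frattini subgroup of $H$, so it is nilpotent. The group $S=H/(H\cap K)$ is simple. A Sylow $p$-subgroup $P_1$ of $H$ is also one of $L$, and it maps isomorphically onto a Sylow subgroup $\overline{P}_1$ of $S$.

Let $\bar z$ be one of the generators of $\overline{P}_1$ given by Theorem \ref{simple}. In case (I), $\bar z$ is the image of the $p$-part of a $w$-value of $H$. In case (II), lift the given $w$-value of $S$ to a $w$-value $a$ of $H$, which is again a $p'$-element. By Lemma \ref{lifting}, $\bar z$ is the image of a $p$-element $[a,g]$. In both cases $\bar z$ is the image of an element of $X(H)$. By Lemma \ref{AFSlemma}, this element can be taken in $P_1$. Hence $P_1=\langle P_1\cap X(H)\rangle$, and (b) holds.
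\end{proof}

\section{The proofs of Theorems B, C and D}

For Engel words no powers are needed at all. This is a quick consequence of Puig's hyperfocal subgroup theorem \cite[1.1]{puig}, according to which $P\cap O^p(G)$ is generated by the subgroups $[Q,g]$, where $Q\le P$ and $g$ is a $p'$-element of $N_G(Q)$.

\begin{lem}\label{engel}
If $w=[x,{}_n y]$, then $P\cap w(G)=\langle P\cap G_w\rangle$ for every finite group $G$.
\end{lem}

\begin{proof}
Let $Q$ and $g$ be as above, and put $R=[Q,g]=[R,g]$. Since $g-1$ is invertible on $R/\Phi(R)$, the elements $[x,{}_n g]$ with $x\in R$ generate $R$. So $P\cap O^p(G)\le\langle P\cap G_w\rangle$. As $G=PO^p(G)$, we also have $P\cap w(G)\le w(P)(P\cap O^p(G))$.
\end{proof}

In the next two proofs we use Lemma \ref{reduction} with the trivial word in place of $v$, together with Remark \ref{remark}.

\begin{proof}[Proof of Theorem B]
(i) Let $w_0$ be a non-commutator word among the $u_i$. There are words $w_1,\ldots,w_s=w$ with $w_j=[w_{j-1},v_j]^{\pm1}$, where $v_j$ is non-trivial and disjoint from $w_{j-1}$. Suppose that $p$ does not divide some exponent sum of $w_0$. Then every element of a $p$-group is a $w_0$-value.

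Let $N$ be as in (a). As $w(G)\le v_j(G)$, no $v_j(G)$ centralizes $N$. If $N$ contains a non-trivial $w_{j-1}$-value, then it is generated by such values. One of them fails to commute with some $v_j$-value, so $N$ contains a non-trivial $w_j$-value. By induction $N\cap G_w\ne1$, and (a) holds.

Now apply Theorem \ref{simple} with $\mathcal U=\{w,v_1,\ldots,v_s\}$ and $t_0=2$. If $z$ satisfies (II), then for each $j$ there is a $v_j$-value $a$ such that $x\mapsto[x,a]$ is a bijection of $\langle z\rangle$. By induction on $j$, all elements of $\langle z\rangle$ are $w_j$-values. So (b) holds for large $p$.

(ii) Let $N$ be as in (a). The argument above, with $w_0$ a variable, shows that $N$ is generated by $u$-values. The image of $v(G)$ in $G/C_G(N)$ is a non-trivial normal subgroup, so its order has a prime divisor $r\ne p$. By the theorem of \cite{AFS} for $v$ and $r$, the image of some $v$-value $b$ is not a $p$-element. Then $b-1$ is not nilpotent on $N$, and $[a,{}_n b]\ne1$ for some $u$-value $a\in N$. This proves (a).

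By \cite{LOST}, every element of a non-abelian finite simple group is a commutator, and hence both a $u$-value and a $v$-value. In such a group $[u,{}_n v]$ and $[x,{}_n y]$ therefore have the same values, and (b) follows from Lemma \ref{engel}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that all $w$-values of $\Gamma$ have finite order but $w(\Gamma)$ is infinite. Let $A$ be a free abelian normal subgroup of finite index in $\Gamma$. The orders of the $w$-values divide $|\Gamma:A|$, and $A\cap w(\Gamma)\ne1$. For large $p$, all $w$-values of $\Gamma/A^p$ are then $p'$-elements, while $p$ divides $|w(\Gamma/A^p)|$. So $w$ is not focal at $p$.

Now assume that $w$ has the stated property, and let $p$ be large. By Theorem B we may assume that $w\in F'$. There are elements $\partial_i\in\Z F$, the Fox derivatives of $w$, such that
\[
w(g_1n_1,\ldots,g_dn_d)=w(g)\prod_i n_i^{\partial_i(g)}
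\]
whenever the $n_i$ lie in an abelian normal subgroup. As $w\notin F''$, some $\partial_i$ has non-zero image in $\Z[F/F']$. Substituting suitable powers of a single element for the $g_i$, we obtain a non-zero polynomial $f$ over $\Z$ with the following property: $n^{f(g)}$ is a $w$-value whenever $n$ lies in an abelian subgroup normalized by $g$. Let $e$ be the degree of $f$. We may assume that $f$ is non-zero modulo $p$.

Apply Theorem \ref{simple} with $t_0=e+1$. If $z$ satisfies (II), then a power of the normalizing element acts as $z\mapsto z^s$ with $f(s)\not\equiv0\pmod p$. So $\langle z\rangle$ is generated by a $w$-value, and (b) holds.

Let $N$ be as in (a), and put $H=G/C_G(N)$. We may assume that $f(h)$ annihilates $N$ for all $h\in H$, since otherwise $N\cap G_w\ne1$. All powers of an eigenvalue of $h$ are then roots of $f$, so the $p'$-elements of $H$ have order dividing $e!$.

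A large non-abelian simple group has two elements of large coprime orders. Indeed, it involves a large alternating group, a large $\mathrm{PSL}_2(q)$ or a large Suzuki group. It follows that $H$ is $p$-soluble. Since $O_p(H)=1$, Theorem B of Hall and Higman \cite{HH} shows that an element of order $p$ would have minimal polynomial of degree at least $p-1>e$ on $N$. Thus $H$ is a $p'$-group of exponent dividing $e!$.

Choose a $d$-generator subgroup $H_0$ of $H$ with $w(H_0)\ne1$. By Zelmanov's solution of the restricted Burnside problem \cite{zelmanov}, $H_0$ belongs to a finite list of groups depending only on $w$. Put $k=|H_0|$, and let $I$ be the ideal of $\Z H_0$ generated by the elements
\[
\partial_i(h)\,(1+w(h)+\cdots+w(h)^{k-1}),\qquad h\in H_0^d,\quad 1\le i\le d.
\]
In $\Gamma=(\Z H_0/I)\rtimes H_0$ all $w$-values have order dividing $k$, so $w(\Gamma)$ is finite. Since $w(\Gamma)$ contains the cosets $w(h)-1+I$, there is a positive integer $c$, depending only on $H_0$ and $w$, such that $c(w(h)-1)\in I$ for all $h$. As $p>c$, some generator of $I$ does not annihilate $N$.

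Lift the corresponding tuple $h$ to $G$. We obtain $w$-values $b$ and $bn$, with $n\in N$, such that $b^k\in C_G(N)$ and $(bn)^k\ne b^k$. Choose a multiple $m'$ of $m$ with $m'\equiv1\pmod{|P|}$, and note that $k$ divides $m$. The $p$-parts $b^{m'}$ and $(bn)^{m'}$ centralize $N$ and differ by a non-trivial element of $N$. This proves (a).
\end{proof}

For the last theorem we use a result of Nikolov and Segal \cite[Theorem 1.2]{NS2}: if a finite group $H$ has a symmetric generating set $\{y_1,\ldots,y_r\}$, then each element of $H'$ is a product of an $r$-bounded number of commutators $[h,y_i]$ with $h\in H$.

\begin{proof}[Proof of Theorem D]
By length we mean length with respect to $G_w\cup G_w^{-1}$, and all bounds depend only on $w$. Let $v$ be a product of many disjoint copies of $w$ and $w^{-1}$, taken alternately. Then (a) holds as in Theorem A. For (b), it is enough to show that the elements of a Sylow $p$-subgroup of $L$ have bounded length.

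We claim that $S=L/K$ is generated by the images of boundedly many elements of $L$ of length at most $4$. If $|S|$ is large, then every element of $S$ is a product of two $w$-values, by the main theorem of \cite{LST}. The claim follows because $S$ is $2$-generated. Suppose that $|S|$ is bounded. As $L\le w(G)$, some $b\in G_w$ does not centralize $S$. Then there is $s\in L$ such that $[b,s]$ has non-trivial projection to the factor $S$ of $M/K$. Hence $[b,s,s']\in L\setminus K$ for some $s'\in L$. This element has length at most $4$, and at most $|S|$ of its conjugates generate $L$ modulo $K$.

Let $H$ be generated by the elements in the claim. By the result of Nikolov and Segal, the elements of $H'$ have bounded length. Since $H'K=L$, the subgroup $H'$ contains a Sylow $p$-subgroup of $L$. Now apply Lemma \ref{reduction}.
\end{proof}

\section{Examples}\label{examples}

The first example shows that the values of $[w,y]$ are needed in Theorem A, and that the non-commutator entry is needed in Theorem B.

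\begin{exa}
Let $F$ be free of rank two, and choose one epimorphism $F\to A_5$ for each possible kernel. Together they map $F$, and hence also $F^{(4)}$, onto a direct power of $A_5$, as observed by P.~Hall. So there are words $u,v\in F^{(4)}$ whose values on all generating pairs of $A_5$ have order $3$ and $5$, respectively. Put $w=[u(x_1,x_2),v(x_3,x_4)]$.

For $p>5$, let $G=V\rtimes\SL_2(5)$ be a Frobenius group whose kernel $V$ is an elementary abelian $p$-group. Soluble subgroups of $G$ have derived length at most $4$. Hence every non-trivial value of $u$ or $v$ has image of order $3$ or $5$, respectively, in $A_5$. Elements of these orders do not commute in $A_5$. Therefore $w$ has non-trivial values, and all of them lie outside $V$ and are $p'$-elements. Thus $V\le w(G)$, but $G_{w^m}=\{1\}$.
\end{exa}

Next we show that the exponent $m$ cannot be removed from Theorem A, even for soluble groups.

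\begin{exa}
Put $c=[x_1,x_2]$, $u=[c,c^{x_1}]$ and $w=[u,u^{x_1}]$. Let $p$ be odd, and let $E$ be extraspecial of order $p^3$ and exponent $p$, with centre $Z$. The group $Q_8=\langle i,j\rangle\le\SL_2(p)$ acts on $E$, centralizing $Z$ and acting naturally on $V=E/Z$. In $G_1=E\rtimes Q_8$, the values of $u$ lie in $E$ and those of $w$ lie in $Z$. If a pair does not generate $G_1$ modulo $E$, then $c\in E$ and $u\in Z$, so $w=1$.

The word $w$ is not a law in $G_1$. To see this, consider the linear map $V\to V$ given by $n\mapsto u(i,jn)$, computed in $V\rtimes Q_8$. If $n$ is in its kernel, then the involutions $c$ and $c^i$ commute, and so are equal. Then $c$ lies in the centralizer $\langle i\rangle$ of $i$. Hence $jn$ normalizes $\langle i\rangle$, and $n=0$. The map is therefore onto, and some value $u(i,jn)$ is not an eigenvector of $i$. This gives a non-trivial value of $w$ in $G_1$.

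Let $D$ be a finite $2$-generator relatively free $2$-group which maps onto $Q_8$ and in which $w$ is not a law. Put $G=E\rtimes D$. A pair which generates $Q_8$ in the quotient also generates $D$, so $w$ is non-trivial on it in $D$. Thus every $w$-value of $G$ is either a $2$-element or has non-trivial image in $D$. The values of $[w,y]$ are $2$-elements, since they vanish in $G_1$. Hence $E\cap G_w=E\cap G_{[w,y]}=\{1\}$, although $p$ divides $|w(G)|$.
\end{exa}

Finally, the exceptional primes in Theorems A and B(i), and the integer $k$ in Theorem D, have to depend on the word.

\begin{exa}
Let $p$ be any prime and $G=A_n$, where $n=p^j$ and $j\ge3$. By \cite{KN}, there is a word $w$ whose non-trivial values in $G$ are exactly the $3$-cycles. So $w(G)=G$. The Sylow subgroup $P$ is transitive, and all its elements with a fixed point lie in the normal closure of a point stabilizer, which is a proper subgroup of $P$. If $3k<n$, it follows that $P$ is not generated by powers of products of $k$ values of $w^{\pm1}$. Taking $k=2$, we see that the equality in Theorem A fails, and that $[w,y]$ is not focal at $p$.
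\end{exa}

\begin{thebibliography}{99}

\bibitem{AFS} C. Acciarri, G.A. Fern\'andez-Alcober, P. Shumyatsky, A focal subgroup theorem for outer commutator words, \emph{J. Group Theory} \textbf{15} (2012), 397--405.

\bibitem{borel} A. Borel, On free subgroups of semisimple groups, \emph{Enseign. Math.} \textbf{29} (1983), 151--164.

\bibitem{DLM} E. Detomi, A. Lucchini, M. Morigi, Three steps to a focal counterexample for the second derived word, arXiv:2612.43059.

\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, On the rank of a verbal subgroup of a finite group, arXiv:2103.04102.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{HH} P. Hall, G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) \textbf{6} (1956), 1--42.

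\bibitem{higman} D.G. Higman, Focal series in finite groups, \emph{Canad. J. Math.} \textbf{5} (1953), 477--497.

\bibitem{hrushovski} E. Hrushovski, The elementary theory of the Frobenius automorphisms, arXiv:math/0406514.

\bibitem{huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KN} M. Kassabov, N. Nikolov, Words with few values in finite simple groups, \emph{Q. J. Math.} \textbf{64} (2013), 1161--1166.

\bibitem{larsen} M. Larsen, Word maps have large image, \emph{Israel J. Math.} \textbf{139} (2004), 149--156.

\bibitem{LST} M. Larsen, A. Shalev, P.H. Tiep, The Waring problem for finite simple groups, \emph{Ann. of Math.} \textbf{174} (2011), 1885--1950.

\bibitem{LN} R. Lidl, H. Niederreiter, \emph{Finite Fields}, 2nd edition, Cambridge University Press, 1997.

\bibitem{LOST} M.W. Liebeck, E.A. O'Brien, A. Shalev, P.H. Tiep, The Ore conjecture, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 939--1008.

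\bibitem{NS1} N. Nikolov, D. Segal, On finitely generated profinite groups, I: strong completeness and uniform bounds, \emph{Ann. of Math.} \textbf{165} (2007), 171--238.

\bibitem{NS2} N. Nikolov, D. Segal, Generators and commutators in finite groups; abstract quotients of compact groups, \emph{Invent. Math.} \textbf{190} (2012), 513--602.

\bibitem{puig} L. Puig, The hyperfocal subalgebra of a block, \emph{Invent. Math.} \textbf{141} (2000), 365--397.

\bibitem{SV} K.V. Shuddhodan, Y. Varshavsky, The Hrushovski--Lang--Weil estimates, \emph{Algebr. Geom.} \textbf{9} (2022), 651--687.

\bibitem{wall} G.E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{weir} A.J. Weir, Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$, \emph{Proc. Amer. Math. Soc.} \textbf{6} (1955), 529--533.

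\bibitem{zelmanov} E.I. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Math. USSR-Izv.} \textbf{36} (1991), 41--60; Solution of the restricted Burnside problem for $2$-groups, \emph{Math. USSR-Sb.} \textbf{72} (1992), 543--565.

\end{thebibliography}

\end{document}
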